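\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corl}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{discloAI}{Disclosure of AI tools}
\numberwithin{equation}{section}

\newcommand{\A}{\mathrm{A}}
\newcommand{\W}{\mathrm{W}}
\newcommand{\PA}{\mathrm{P}}
\newcommand{\Heis}{\mathrm{Heis}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Zh}{\widehat{\mathbb{Z}}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ab}{\mathrm{ab}}

\title[Roots of central elements and profinite rigidity]{Roots of central elements and profinite rigidity of\\ irreducible spherical type Artin groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Gavazzi, Haladjian and Paris that the profinite completion distinguishes an irreducible Artin group of spherical type from every other Artin group of spherical type. We map the completion to a wreath product built on the root system, and read three integers from the images of central elements and of their roots. These integers determine the Coxeter graph, except that they agree on $B_n$ and $I_2(2n)$, which a Heisenberg group tells apart. The proof needs no smallest quotients, no cohomology and no computer calculation.
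\end{abstract}

\maketitle

\section{Introduction}

A \emph{Coxeter graph} $\Gamma$ consists of a finite vertex set $S$ and a label $m_{s,t}=m_{t,s}\in\{2,3,\dots,\infty\}$ for each pair of distinct vertices. Two vertices are adjacent when $m_{s,t}\geq 3$. The \emph{Artin group} $\A[\Gamma]$ has generating set $S$ and one relation
\[
\underbrace{sts\cdots}_{m_{s,t}}=\underbrace{tst\cdots}_{m_{s,t}}
\]
for each finite label. Adding the relations $s^2=\id$ gives the \emph{Coxeter group} $\W[\Gamma]$. One speaks of \emph{spherical type} when $\W[\Gamma]$ is finite, and of the \emph{irreducible} case when $\Gamma$ is connected. In general, $\A[\Gamma]$ is the direct product of the Artin groups of the components of $\Gamma$. The connected graphs of spherical type are listed in Table~\ref{table}; recall that $A_2=I_2(3)$ and $B_2=I_2(4)$.

The structure of Artin groups of spherical type has been studied since the work of Brieskorn \cite{Bri71}, Brieskorn--Saito \cite{BS72} and Deligne \cite{Del72}. Paris \cite{Par04} proved that, within this class, the group determines the graph. One may ask whether the profinite completion of the group already does. Marin \cite[Question 3]{Mar12} raised this question for complex braid groups, and treated the types $A$, $D$ and $I_2(m)$ with $m$ odd. The purpose of this article is to give a simple proof of the following recent result.

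\begin{thm}[Gavazzi--Haladjian--Paris \cite{GHP26}]\label{mainthm}
Suppose that the Coxeter graphs $\Gamma$ and $\Omega$ are of spherical type and that $\Gamma$ is connected. If $\widehat{\A[\Gamma]}\cong\widehat{\A[\Omega]}$, then $\Gamma\cong\Omega$.
\end{thm}

By \cite{DFPR82}, finitely generated groups with the same finite quotients have isomorphic profinite completions. The theorem therefore has the following consequence.

\begin{corl}
Among Artin groups of spherical type, an irreducible one is determined up to isomorphism by its set of finite quotients.
\end{corl}

The proof in \cite{GHP26} first finds the smallest non-abelian quotient of every irreducible Artin group of spherical type, starting from Kolay's theorem on braid groups \cite{Kol23} and using computer calculations in the exceptional types. It then separates the remaining cases with profinite cohomological dimension and further finite quotients. Hughes, Ng, Ragosta, Scherich and Verberne \cite[Theorem D]{HNRSV26} independently obtained the case where both graphs are connected. They also go through the smallest non-abelian quotients, using the classification of finite simple groups of bounded order. We neither use nor recover these results on smallest quotients.

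Instead, we attach three integers to a connected graph $\Gamma$ of spherical type. Delete the edges with even label, and let $S_1,\dots,S_b$ be the vertex sets of the components that remain. Let $h$ be the Coxeter number of $\W[\Gamma]$. We set
\[
b(\Gamma)=b,\qquad q(\Gamma)=\gcd(|S_1|,\dots,|S_b|),\qquad \bar h(\Gamma)=\frac{h}{|Z(\W[\Gamma])|}\,.
\]
Note that $q(\Gamma)$ is the number of vertices of $\Gamma$ when $b(\Gamma)=1$. The heart of the article is the following statement, whose proof treats all types at once.

\begin{thm}\label{thm-invariants}
Under the hypotheses of Theorem \ref{mainthm}, the graph $\Omega$ is connected, and
\[
b(\Gamma)=b(\Omega),\qquad q(\Gamma)=q(\Omega),\qquad \bar h(\Gamma)=\bar h(\Omega)\,.
\]
\end{thm}

Here is the idea. The group $\A[\Gamma]$ has a standard central element $\delta$, which is the $\bar h$-th power of a Coxeter element. We map $\widehat{\A[\Gamma]}$ to $\Zh^{\Phi}\rtimes\W[\Gamma]$, where $\Phi$ is the root system, and show that every central element has the same image as some power of $\delta$. The position of the centre in the abelianization then gives connectedness and the product $q\bar h$. Next, a root of $\delta$ produces a cyclic subgroup of $\W[\Gamma]$ that acts freely on $\Phi$. Such a subgroup has order at most $h$, and this gives $\bar h$.

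Several ingredients come from earlier work. The integer $\bar h$ is one of the invariants of \cite{Par04}, where it arises as the largest order of a finite subgroup of $\A[\Gamma]/Z(\A[\Gamma])$. The map to the wreath product is a concrete form of the quotient of $\A[\Gamma]$ by the derived subgroup of the pure Artin group. This quotient goes back to Tits \cite{Tit66}; see also \cite{Dig,GGO17,Mar16}. The computation in Lemma \ref{lem-roots} is close to one that Marin uses to study its torsion \cite[Section 3.1]{Mar16}. Cyclic groups acting freely on a root system are studied in \cite{Spr74,RLYG12}. Finally, Heisenberg quotients of even dihedral Artin groups are also used in \cite{GHP26}.

Section \ref{sec-prelim} collects the classical facts that we need, and Section \ref{sec-centre} deals with the centre. Theorems \ref{thm-invariants} and \ref{mainthm} are proved in Section \ref{sec-rigidity}, assuming one statement on finite reflection groups, which is proved in Section \ref{sec-free}.

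\section{Preliminaries on profinite completions and Artin groups}\label{sec-prelim}

\subsection{Profinite completions}

The \emph{profinite completion} $\widehat G$ of a group $G$ is the inverse limit of its finite quotients. Isomorphisms between profinite groups are understood to be continuous. We use the following basic facts, for which we refer to \cite{RZ10}.

The image of $G$ is dense in $\widehat G$, so central elements of $G$ remain central in $\widehat G$. A homomorphism from $G$ to a profinite group extends uniquely to a continuous homomorphism on $\widehat G$, and we denote the extension by the same letter. If the target is finite and $K$ is the kernel in $G$, then the kernel in $\widehat G$ is the closure of the image of $K$, and it is identified with $\widehat K$. Completion commutes with finite direct products and with abelianization.

An element $g$ of a profinite group has powers $g^a$ for all $a\in\Zh$, and continuous homomorphisms preserve them. The additive group $\Zh$ is torsion-free, and $\Zh/m\Zh=\Z/m\Z$ for every integer $m\geq1$. In particular, no integer $m\geq2$ divides a unit of $\Zh$.

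For a commutative ring $R$, the \emph{Heisenberg group} $\Heis(R)$ is the group of upper unitriangular $3\times3$ matrices over $R$. Taking the \emph{superdiagonal}, that is, the entries in positions $(1,2)$ and $(2,3)$, is a homomorphism $\Heis(R)\to R^2$. A direct multiplication shows that
\begin{equation}\label{eq-heis}
\text{matrices with superdiagonals $(x,y)$ and $(x',y')$ commute if and only if $xy'=x'y$.}
\end{equation}
We write $X$ and $Y$ for the elementary matrices with superdiagonals $(1,0)$ and $(0,1)$.

\subsection{Coxeter groups and Artin groups}

Let $\Gamma$ be a connected Coxeter graph of spherical type. We write $\A=\A[\Gamma]$ and $\W=\W[\Gamma]$. Let $\theta\colon\A\to\W$ be the canonical map and let $\PA$ be its kernel, the \emph{pure Artin group}. The abelianization of $\A$ is the map $\pi\colon\A\to\Z^b$ that sends each $s\in S_i$ to the $i$-th basis vector. Thus $\pi\colon\widehat\A\to\Zh^b$ is the abelianization of $\widehat\A$.

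The group $\W$ acts as a reflection group on a Euclidean space $V$. This space has a basis of unit vectors $(\alpha_s)_{s\in S}$ with $\langle\alpha_s,\alpha_t\rangle=-\cos(\pi/m_{s,t})$ for $s\ne t$. Let $\Phi=\{w\alpha_s\mid w\in\W,\ s\in S\}=\Phi^+\sqcup\Phi^-$ be the root system, and let $w_0$ be the longest element of $\W$. The following facts can be found in \cite{Bou68,Hum90}.
\begin{enumerate}
\item[(W1)] If $w=s_1\cdots s_r$ is a reduced expression, then the roots $s_1\cdots s_{i-1}\alpha_{s_i}$, for $1\le i\le r$, are distinct and form the set $\Phi^+\cap w\Phi^-$.
\item[(W2)] We have $w_0\Phi^+=\Phi^-$. If $w_0=-\id$, then $Z(\W)=\{\id,w_0\}$ and $h$ is even. Otherwise $Z(\W)$ is trivial.
\item[(W3)] An element of a finite real reflection group that fixes a subspace $F$ pointwise is a product of reflections of the group that fix $F$ pointwise \cite[Theorem 1.12]{Hum90}.
\item[(W4)] The algebra of $\W$-invariant polynomials on $V$ is generated by homogeneous polynomials of degrees at most $h$ \cite[Sections 3.5 and 3.19]{Hum90}.
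\end{enumerate}

Let $\Delta\in\A$ be the element represented by a reduced expression of $w_0$, and set
\[
\varepsilon=|Z(\W)|\in\{1,2\},\qquad \delta=\Delta^{2/\varepsilon},\qquad \bar h=h/\varepsilon\,.
\]

\begin{thm}[Brieskorn--Saito {\cite[Sections 5.8 and 7]{BS72}}]\label{thm-BS}
The element $\delta$ is central in $\A$. Moreover, $\delta=c^{\bar h}$, where $c$ is the product of the elements of $S$ in a suitable order.
\end{thm}

In particular,
\begin{equation}\label{eq-delta}
\pi(\delta)=\bar h\cdot(|S_1|,\dots,|S_b|)\,.
\end{equation}

We regard each root $\beta$ as the complex linear form $\langle\beta,\cdot\,\rangle$ on $V\otimes\C$. Let $M\subset V\otimes\C$ be the set of points at which no root vanishes, with a base point in the fundamental chamber.

\begin{thm}[Brieskorn \cite{Bri71}]\label{thm-Brieskorn}
There is an isomorphism $\A\cong\pi_1(M/\W)$ that identifies $\PA$ with $\pi_1(M)$. For $g\in\A$ and $s\in S$, it identifies $gs^2g^{-1}$ with a positive meridian around the hyperplane on which the root $\theta(g)\alpha_s$ vanishes.
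\end{thm}

\section{The centre of the profinite completion}\label{sec-centre}

Throughout this section $\Gamma$ is connected and of spherical type. The group $\W$ acts on the group $\Zh^\Phi$ of functions $\Phi\to\Zh$ by $(wv)(\beta)=v(w^{-1}\beta)$. We form the profinite group $\Zh^\Phi\rtimes\W$, with product
\[
(v,w)(v',w')=(v+wv',ww')\,.
\]
The indicator function of a subset $\Psi\subseteq\Phi$ is denoted by $\one_\Psi$.

\begin{lem}\label{lem-nu}
There is a continuous homomorphism $\nu\colon\widehat\A\to\Zh^\Phi\rtimes\W$ such that $\nu(s)=(\one_{\{\alpha_s\}},s)$ for all $s\in S$. Its second coordinate is $\theta$, and it has the following properties.
\begin{enumerate}
\item[(i)] We have $\nu(\delta)^\varepsilon=(\one_\Phi,\id)$.
\item[(ii)] The map $\pi\colon\widehat\A\to\Zh^b$ factors through $\nu$.
\item[(iii)] For $p\in\widehat\PA=\ker\theta$, write $\nu(p)=(v_p,\id)$. If $p\in\PA$ and $\beta\in\Phi$, then $v_p(\beta)$ is the winding number around $0$ of the image of the loop $p$ under $\beta\colon M\to\C\setminus\{0\}$.
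\end{enumerate}
\end{lem}

\begin{proof}
If $w=s_1\cdots s_r$ is a reduced expression, then (W1) gives
\[
(\one_{\{\alpha_{s_1}\}},s_1)\cdots(\one_{\{\alpha_{s_r}\}},s_r)=(\one_{\Phi^+\cap w\Phi^-},w)\,,
\]
which depends only on $w$. The two sides of a defining relation of $\A$ are reduced expressions of the same element of $\W$. Hence $\nu$ is well defined on $\A$, and it extends to $\widehat\A$.

(i) The same formula gives $\nu(\Delta)=(\one_{\Phi^+},w_0)$. Therefore $\nu(\delta)^\varepsilon=\nu(\Delta)^2=(\one_{\Phi^+}+\one_{\Phi^-},\id)$.

(ii) Let $\Phi_i=\{w\alpha_s\mid w\in\W,\ s\in S_i\}$. Generators lying in different sets $S_i$ have different images in $\W^{\ab}=(\Z/2\Z)^b$, so they are not conjugate in $\W$. Hence the $\W$-stable sets $\Phi_1,\dots,\Phi_b$ are disjoint. The map $(v,w)\mapsto\big(\sum_{\beta\in\Phi_i}v(\beta)\big)_{1\le i\le b}$ is a continuous homomorphism, and its composite with $\nu$ agrees with $\pi$ on $S$.

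(iii) Both quantities are additive in $p$, and $\PA$ is generated by the elements $p=gs^2g^{-1}$ with $g\in\A$ and $s\in S$. For such an element, $v_p=\one_{\{\gamma,-\gamma\}}$ with $\gamma=\theta(g)\alpha_s$. By Theorem \ref{thm-Brieskorn}, the winding number is also $1$ for $\beta=\pm\gamma$ and $0$ for the other roots.
\end{proof}

We do not need to know the centre of $\widehat\A$ itself. Its image under $\nu$ is enough, and this image is easy to find.

\begin{prop}\label{prop-centre}
For every $z\in Z(\widehat\A)$ there exists $a\in\Zh$ such that $\nu(z)=\nu(\delta)^a$. Consequently, $\pi(Z(\widehat\A))=\Zh\,\pi(\delta)$, which is a free $\Zh$-module of rank one.
\end{prop}

\begin{proof}
The element $\theta(z)$ is central in $\W$. If it is not trivial, then it equals $w_0=\theta(\delta)$, and we replace $z$ by $z\delta^{-1}$. So we may assume that $z\in\widehat\PA$. Set $v=v_z$. By Lemma \ref{lem-nu}(i), it suffices to show that $v$ is constant.

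Since $(v,\id)$ commutes with every $\nu(s)$, the function $v$ is $\W$-invariant. Every root lies in the orbit of some $\alpha_s$, and $\Gamma$ is connected. So it remains to prove that $v(\alpha_s)=v(\alpha_t)$ whenever $s$ and $t$ are adjacent.

Set $\alpha=\alpha_s$, $\beta=\alpha_t$ and $\gamma=s\beta=\beta+\lambda\alpha$, where $\lambda=2\cos(\pi/m_{s,t})\neq0$. The function $f=-\lambda\alpha/\beta$ satisfies $1-f=\gamma/\beta$, so it maps $M$ to $\C\setminus\{0,1\}$. The fundamental group of $\C\setminus\{0,1\}$ is free on two positive meridians, around $0$ and around $1$. Send them to $X$ and $Y$ respectively. Composing with $f_*$ gives a homomorphism $\PA\to\Heis(\Zh)$, which extends to
\[
\eta\colon\widehat\PA\longrightarrow\Heis(\Zh)\,.
\]
For $p\in\PA$, the superdiagonal of $\eta(p)$ consists of the winding numbers of $f\circ p$ around $0$ and around $1$. By Lemma \ref{lem-nu}(iii), it equals
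\[
\big(v_p(\alpha)-v_p(\beta),\ v_p(\gamma)-v_p(\beta)\big)\,.
\]
By continuity, this formula holds for all $p\in\widehat\PA$. For $p=st^2s^{-1}$ we have $v_p=\one_{\{\gamma,-\gamma\}}$, so the superdiagonal of $\eta(p)$ is $(0,1)$. Since $\eta(z)$ commutes with $\eta(p)$, criterion \eqref{eq-heis} gives $v(\alpha)-v(\beta)=0$, as required.

The last assertion follows from Lemma \ref{lem-nu}(ii), because $\delta$ is central and $\pi(\delta)$ is a non-zero vector with integer coordinates.
\end{proof}

\section{Profinite rigidity of irreducible Artin groups of spherical type}\label{sec-rigidity}

We need one fact about finite reflection groups. Its proof is independent of the rest of the article and is given in Section \ref{sec-free}.

\begin{prop}\label{prop-free}
Let $\Gamma$ be connected and of spherical type, and let $w\in\W$. If all the orbits of $\langle w\rangle$ on $\Phi$ have the same cardinality $k$, then $k\leq h$.
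\end{prop}

It bounds the order of a root of a central element.

\begin{lem}\label{lem-roots}
Let $\Gamma$ be connected and of spherical type, let $k\geq1$ be an integer and let $a$ be a unit of $\Zh$. If $\nu(g)^k=(a\one_\Phi,\id)$ for some $g\in\widehat\A$, then $k\leq h$.
\end{lem}

\begin{proof}
Write $\nu(g)=(v,w)$. The hypothesis says that $w^k=\id$ and $v+wv+\dots+w^{k-1}v=a\one_\Phi$. Let $\beta$ be a root, and let $j$ be the cardinality of its $\langle w\rangle$-orbit. Then $j$ divides $k$, and
\[
a=\sum_{i=0}^{k-1}v(w^{-i}\beta)=\frac kj\,\sum_{i=0}^{j-1}v(w^{-i}\beta)\,.
\]
So the integer $k/j$ divides a unit of $\Zh$, which forces $j=k$. Now apply Proposition \ref{prop-free}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-invariants}]
Let $\varphi\colon\widehat{\A[\Gamma]}\to\widehat{\A[\Omega]}$ be an isomorphism. It induces a $\Zh$-linear isomorphism $\varphi^\ab$ between the abelianizations, which sends the image of one centre onto the image of the other.

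\smallskip\noindent
\underline{Connectedness.} Suppose that $\Omega$ has $r$ components. Then $\widehat{\A[\Omega]}$ is the direct product of the $r$ corresponding completions, and its centre and its abelianization split accordingly. By Proposition \ref{prop-centre}, the image of the centre in the abelianization is isomorphic to $\Zh^r$. For $\Gamma$, this image is isomorphic to $\Zh$. Hence $r=1$.

From now on, a prime marks the objects attached to $\Omega$. The isomorphism $\varphi^\ab\colon\Zh^b\to\Zh^{b'}$ shows that $b=b'$.

\smallskip\noindent
\underline{The product $q\bar h$.} Since $\varphi(\delta)$ is central, Proposition \ref{prop-centre} provides $a\in\Zh$ such that
\begin{equation}\label{eq-unit}
\nu'(\varphi(\delta))=\nu'(\delta')^a\,.
\end{equation}
By Lemma \ref{lem-nu}(ii), we get $\varphi^\ab(\pi(\delta))=a\,\pi'(\delta')$. As $\varphi^\ab$ maps $\Zh\,\pi(\delta)$ onto the free module $\Zh\,\pi'(\delta')$, the element $a$ is a unit. It follows that the vectors $\pi(\delta)$ and $\pi'(\delta')$ of $\Zh^b$ are divisible by the same positive integers. By \eqref{eq-delta}, the largest such integer is $q\bar h$ for the first vector and $q'\bar h'$ for the second. Thus $q\bar h=q'\bar h'$.

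\smallskip\noindent
\underline{The integer $\bar h$.} By Theorem \ref{thm-BS}, equation \eqref{eq-unit} and Lemma \ref{lem-nu}(i),
\[
\nu'(\varphi(c))^{\varepsilon'\bar h}=\nu'(\varphi(\delta))^{\varepsilon'}=\big(\nu'(\delta')^{\varepsilon'}\big)^a=(a\one_{\Phi'},\id)\,.
\]
Lemma \ref{lem-roots}, applied to $\Omega$, gives $\varepsilon'\bar h\leq h'$, that is, $\bar h\leq\bar h'$. The same argument for $\varphi^{-1}$ gives $\bar h'\leq\bar h$. Hence $\bar h=\bar h'$, and then $q=q'$.
\end{proof}

The values of the three invariants are given in Table \ref{table}. They follow at once from the Coxeter numbers \cite[Section 3.18]{Hum90} and from the fact that $Z(\W)$ is trivial exactly for $A_n$ with $n\geq2$, $D_n$ with $n$ odd, $E_6$, and $I_2(m)$ with $m$ odd.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l|ccc}
$\Gamma$ & $b$ & $q$ & $\bar h$\\ \hline
$A_1$ & 1 & 1 & 1\\
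$I_2(m)$, $m\geq3$ odd & 1 & 2 & $m$\\
$A_n$, $n\geq3$ & 1 & $n$ & $n+1$\\
$D_n$, $n\geq4$ even & 1 & $n$ & $n-1$\\
$D_n$, $n\geq5$ odd & 1 & $n$ & $2n-2$\\
$I_2(2n)$, $n\geq2$ & 2 & 1 & $n$\\
$B_n$, $n\geq3$ & 2 & 1 & $n$
\end{tabular}
\qquad\qquad
\begin{tabular}{l|ccc}
$\Gamma$ & $b$ & $q$ & $\bar h$\\ \hline
$H_3$ & 1 & 3 & 5\\
$H_4$ & 1 & 4 & 15\\
$E_6$ & 1 & 6 & 12\\
$E_7$ & 1 & 7 & 9\\
$E_8$ & 1 & 8 & 15\\
$F_4$ & 2 & 2 & 6
\end{tabular}
\medskip
\caption{The connected Coxeter graphs of spherical type and their invariants.}\label{table}
\end{table}

The table contains one family of coincidences, which the next lemma removes.

\begin{lem}\label{lem-B-dihedral}
If $n\geq3$, then $\widehat{\A[B_n]}\not\cong\widehat{\A[I_2(2n)]}$.
\end{lem}

\begin{proof}
In $\Heis(\Z/n\Z)$ we have $YX=XYu$, where $u$ is central of order $n$. Hence $(YX)^n=(XY)^n$. So the standard generators of $\A[I_2(2n)]$ may be sent to $X$ and $Y$, and this gives a homomorphism to $\Heis(\Z/n\Z)$ with non-abelian image. It suffices to show that $\A[B_n]$ has no such homomorphism.

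If $x,y\in\Heis(\Z/n\Z)$ satisfy $xyx=yxy$, then they have the same superdiagonal. By \eqref{eq-heis} they commute, and so $x=y$. Number the generators $s_1,\dots,s_n$ of $\A[B_n]$ along the graph, with $m_{s_{n-1},s_n}=4$. A homomorphism to $\Heis(\Z/n\Z)$ must then send $s_1,\dots,s_{n-1}$ to a single element. Since $n\geq 3$, the generator $s_n$ commutes with $s_1$. Hence the image is abelian.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
By Theorem \ref{thm-invariants}, the graph $\Omega$ is connected, and $\Gamma$ and $\Omega$ have the same triple $(b,q,\bar h)$. In Table \ref{table}, distinct graphs with $b=1$ and the same value of $q$ have distinct values of $\bar h$. For $b=2$, the only distinct graphs with the same triple are $B_n$ and $I_2(2n)$ with $n\geq3$, and Lemma \ref{lem-B-dihedral} excludes this pair. Therefore $\Gamma\cong\Omega$.
\end{proof}

\section{Cyclic groups acting freely on a root system}\label{sec-free}

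It remains to prove Proposition \ref{prop-free}. In this section, a \emph{root system} is a non-empty finite set $\Psi$ of unit vectors in a Euclidean space that is stable under the reflections in its elements. These reflections generate a finite group $\W(\Psi)$.

In the crystallographic case, automorphisms that generate a group acting freely on $\Psi$ are called \emph{$\Z$-regular} in \cite[Section 3]{RLYG12}, where they are compared with Springer's regular elements \cite{Spr74}. We only need a weak form of that comparison. We give a direct proof, which also covers the non-crystallographic case.

\begin{lem}\label{lem-eigenvalue}
Let $\Psi$ be a root system that spans a Euclidean space $U$, and let $u$ be an isometry of $U$ that preserves $\Psi$. If all the orbits of $\langle u\rangle$ on $\Psi$ have cardinality $k$, then $u$ has a complex eigenvalue of multiplicative order $k$.
\end{lem}

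\begin{proof}
Note that $u$ has order $k$. We argue by induction on $\dim U$.

\smallskip\noindent
\underline{$\Psi$ reducible.} The isometry $u$ permutes the irreducible components of $\Psi$. Let $\Psi_1$ be one of them, let $U_1$ be its span, and let $j\geq1$ be minimal such that $u^j\Psi_1=\Psi_1$. Then $j$ divides $k$, and the orbits of $\langle u^j\rangle$ on $\Psi_1$ have cardinality $k/j$. By induction, $u^j$ has an eigenvector $x\in U_1\otimes\C$ whose eigenvalue $\mu$ has order $k/j$. Since $(\Z/k\Z)^\times\to(\Z/(k/j)\Z)^\times$ is onto, we can write $\mu=\zeta^j$ with $\zeta$ of order $k$. The vector
\[
y=\sum_{i=0}^{j-1}\zeta^{-i}u^ix
\]
satisfies $uy=\zeta y$. It is non-zero because the subspaces $U_1,uU_1,\dots,u^{j-1}U_1$ are pairwise orthogonal.

\smallskip\noindent
\underline{$\Psi$ irreducible.} For each prime $p$ dividing $k$, let $u_p=u^{k/p}$, an element of order $p$.

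Suppose first that some $u_p$ lies in $\W(\Psi)$ and has a non-zero fixed subspace $F$. Since $u_p\neq\id$, fact (W3) shows that $\Psi\cap F^\perp$ is not empty. It is therefore a root system spanning a proper subspace of $U$. It is preserved by $u$, because $u$ commutes with $u_p$. We conclude by induction.

Suppose now that no $u_p$ lying in $\W(\Psi)$ fixes a non-zero vector. The group $\W(\Psi)$ acts simply transitively on the simple systems of $\Psi$. So the group of isometries of $U$ preserving $\Psi$, taken modulo $\W(\Psi)$, is the symmetry group of a connected Coxeter graph of spherical type. This group embeds in $\mathfrak S_3$, so the class of $u$ in it has order $1$, $2$ or $3$. If $u_p\notin\W(\Psi)$, then $p$ divides this order. Hence $u_p\notin\W(\Psi)$ for at most one prime $p$.

The eigenvectors of $u$ span $U\otimes\C$. We can therefore choose an eigenvector $x$ that is not fixed by this exceptional $u_p$; if there is no exception, we choose any eigenvector. The other $u_p$ fix no non-zero vector at all. So the eigenvalue $\zeta$ of $x$ satisfies $\zeta^k=1$ and $\zeta^{k/p}\neq1$ for every prime $p$ dividing $k$. In other words, $\zeta$ has order $k$.
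\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-free}]
By Lemma \ref{lem-eigenvalue}, there is a non-zero vector $x\in V\otimes\C$ such that $wx=\zeta x$ with $\zeta$ of order $k$. The invariant polynomials of a finite group separate its orbits, so they separate $x$ from $0$. By (W4), there is a homogeneous $\W$-invariant polynomial $f$ of degree $d$, with $1\leq d\leq h$, such that $f(x)\neq0$. From $f(x)=f(wx)=\zeta^df(x)$ we get that $k$ divides $d$. Hence $k\leq h$.
\end{proof}

\begin{discloAI}
This article was written by an AI system. None of its proofs relies on a computer calculation.
\end{discloAI}

\begin{thebibliography}{HNRSV26}

\bibitem[Bou68]{Bou68} N. Bourbaki, \emph{Groupes et alg\`ebres de Lie, Chapitres IV, V et VI}, Hermann, Paris, 1968.

\bibitem[Bri71]{Bri71} E. Brieskorn, \emph{Die Fundamentalgruppe des Raumes der regul\"aren Orbits einer endlichen komplexen Spiegelungsgruppe}, Invent. Math. 12 (1971), 57--61.

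\bibitem[BS72]{BS72} E. Brieskorn and K. Saito, \emph{Artin-Gruppen und Coxeter-Gruppen}, Invent. Math. 17 (1972), 245--271.

\bibitem[Del72]{Del72} P. Deligne, \emph{Les immeubles des groupes de tresses g\'en\'eralis\'es}, Invent. Math. 17 (1972), 273--302.

\bibitem[Dig]{Dig} F. Digne, \emph{Pr\'esentation des groupes de tresses purs et de certaines de leurs extensions}, preprint.

\bibitem[DFPR82]{DFPR82} J. D. Dixon, E. W. Formanek, J. C. Poland and L. Ribes, \emph{Profinite completions and isomorphic finite quotients}, J. Pure Appl. Algebra 23 (1982), 227--231.

\bibitem[GHP26]{GHP26} F. Gavazzi, I. Haladjian and L. Paris, \emph{Smallest quotients and profinite rigidity of irreducible spherical type Artin groups}, arXiv:2609.25940.

\bibitem[GGO17]{GGO17} D. L. Gon\c{c}alves, J. Guaschi and O. Ocampo, \emph{A quotient of the Artin braid groups related to crystallographic groups}, J. Algebra 474 (2017), 393--423.

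\bibitem[HNRSV26]{HNRSV26} S. Hughes, T. Ng, K. Ragosta, N. Scherich and Y. Verberne, \emph{Spherical and affine Artin groups, finite quotients, and the isomorphism problem}, arXiv:2609.27171.

\bibitem[Hum90]{Hum90} J. E. Humphreys, \emph{Reflection groups and Coxeter groups}, Cambridge University Press, 1990.

\bibitem[Kol23]{Kol23} S. Kolay, \emph{Smallest noncyclic quotients of braid and mapping class groups}, Geom. Topol. 27 (2023), 2479--2496.

\bibitem[Mar12]{Mar12} I. Marin, \emph{Galois actions on complex braid groups}, in: Galois--Teichm\"uller theory and arithmetic geometry, Adv. Stud. Pure Math. 63, Math. Soc. Japan, 2012.

\bibitem[Mar16]{Mar16} I. Marin, \emph{Crystallographic groups and flat manifolds from complex reflection groups}, Geom. Dedicata 182 (2016), 233--247.

\bibitem[Par04]{Par04} L. Paris, \emph{Artin groups of spherical type up to isomorphism}, J. Algebra 281 (2004), 666--678.

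\bibitem[RLYG12]{RLYG12} M. Reeder, P. Levy, J.-K. Yu and B. H. Gross, \emph{Gradings of positive rank on simple Lie algebras}, Transform. Groups 17 (2012), 1123--1190.

\bibitem[RZ10]{RZ10} L. Ribes and P. Zalesskii, \emph{Profinite groups}, second edition, Springer, 2010.

\bibitem[Spr74]{Spr74} T. A. Springer, \emph{Regular elements of finite reflection groups}, Invent. Math. 25 (1974), 159--198.

\bibitem[Tit66]{Tit66} J. Tits, \emph{Normalisateurs de tores. I. Groupes de Coxeter \'etendus}, J. Algebra 4 (1966), 96--116.

\end{thebibliography}

\end{document}
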